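# The largest rogue wave in developed modulational instability and in its solitonic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the statistics of the largest rogue wave in a space-time box for two random solutions of the focusing nonlinear Schrödinger equation: (i) the finite-gap stationary state of modulational instability and (ii) bound-state multi-soliton solutions with random phases. We let first the number of modes and then the box grow. The highest peaks then form a Poisson process, and the maximal intensity obeys a Gumbel law with an explicit centering that is the same for both systems. The profile of the largest wave converges to the rogue wave of infinite order, so its observed agreement with the second-order rational breather is a finite-size effect.

## 1. Introduction

The plane wave of unit amplitude is an unstable solution of
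$$i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0. \tag{1}$$
Modulational instability (MI) drives it to a statistically stationary state [2], whose statistics is reproduced by a gas of solitons with zero velocities [3]. Agafontsev and Gelash [1] collected the largest rogue wave (RW) from each of 1000 simulations of both systems; their $x$ is $\sqrt2$ times ours. They found nearly identical distributions of the maximal amplitude, and profiles close to the rational breather of second order (RBS2) [4].

Later work obtained the kurtosis [5] and, taking the Gaussian law of MI as an input, the one-point distribution of other bound-state gases [6]. Larger simulations have counted RWs and compared them with nine exact solutions [7]. The RW of infinite order [8,9] is known to be the limit of high-order breathers [9] and of fully synchronized solitons with random eigenvalues [10].

None of these works gives the law of the largest wave in a given region. Neither a one-point tail nor a mean number of peaks determines it, because peaks may cluster or remain correlated at large distances. Both are real concerns for fields made of bound solitons. The independence of distant regions is usually assumed, as in [11].

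Here we exclude both possibilities and prove that the intensity $I=|\psi|^2$ in a box of area $V\to\infty$ satisfies
$$\mathbb P\big(\max I\le \ln V+\tfrac52\ln\ln V+\ln c_*+y\big)\to e^{-e^{-y}},\qquad c_*=\frac{4}{3\sqrt{15}\,\pi}. \tag{2}$$
The overall scheme is the classical one for Gaussian extremes [12]. Our field is not a Gaussian process, however, and the main work lies in the two- and many-point estimates of Lemmas 4–6.

Section 2 introduces the ensembles and their common limit. Section 3 states and proves the theorem. Sections 4 and 5 contain the discussion and conclusions, and the Appendix justifies the passage to the limit.

## 2. Analytical methods

### Loops and ensembles

A *loop* is a $2\times2$ matrix function on a circle centered at $z=0$, with $\det g=1$ and $g(\bar z)^\dagger=g(z)^{-1}$. It is *inner* if it is holomorphic inside the circle. It is *outer* if it is holomorphic outside and equals $1$ at infinity. By the vanishing lemma [13], every loop of Sobolev class $H^1$ factors uniquely as $T^{-1}G$, with $T$ inner and $G$ outer. The factors depend analytically on the loop.

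For a vector $a$ put $\hat a=-\frac i2a\cdot\sigma$, and let $[g]$ be the rotation defined by $g\hat ag^{-1}=\widehat{[g]a}$. If $G=1+\hat b/z+\dots$, put $\psi(G)=b_1-ib_2$. For a real holomorphic function $f$, let $U_fG$ be the outer factor of $Ge^{if\sigma_3}$. Then $\psi(U_{xz+tz^2}G)$ solves (1) [13]. This solution depends only on $n(z)=[G(z)]e_3$. The dependence is continuous, since $G$ may be chosen to solve $G'=\widehat{n\times n'}\,G$.

**(i) Developed MI.** Take distinct branch points $E_1,\dots,E_N$ in the upper half-plane and put $S=\prod(z-E_j)(z-\bar E_j)$. Consider all $n=\mathbf p/\sqrt S$, where $\mathbf p$ is a real polynomial vector, $\mathbf p\cdot\mathbf p=S$ and $n(\infty)=e_3$. They form a torus on which the flows $U_f$ are linear and transitive [14]. We use its uniform measure, which is the long-time average when the frequencies are rationally independent.

We assume that the maximal distance of the $E_j$ from $[0,i]$ tends to zero, and that
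$$\ell_N\ln(1/r_N)\to0 \tag{3}$$
for each $\eta_0>0$. Here $r_N$ is the minimal spacing of the $E_j$, and $\ell_N$ is the maximal distance from a point of $[i\eta_0,i]$ to the set $\{E_j\}$. In the finite-gap theory of MI [15], weak noise splits each unstable double point into a close pair. Condition (3) then says that the splitting is not exponentially small in the length of the domain.

**(ii) Solitonic model.** Take $N$ solitons with eigenvalues $i\eta_j$, where $\eta_j^2=1-(j-\frac12)^2/N^2$, and with independent uniform phases $\Theta_j$, as in [1,3]. Their position parameters are
$$x_j=\varepsilon N\sum_{k\ge0}s_k(\eta_j/2)^{2k}.$$
The $s_k$ are independent, with a common even $C^2$ density supported in $[-1,1]$, and $\varepsilon$ is a small constant. The positions thus occupy a small part of the width $\pi N$ of the solution.

### The limit field

Let $B_r$ be a Brownian motion in $\mathbb R^3$ with covariance $\frac r2\cdot1$ and filtration $\mathcal F_r$. Put $\phi_s(z)=\sqrt{z^2+s}\sim z$. Define the *Brownian loop* $G_r(z)=\Gamma_r$ by the Stratonovich equation $d\Gamma_s=(\circ d\hat B_s)\Gamma_s/\phi_{r-s}(z)$, with $\Gamma_0=1$. Equivalently,
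$$\mathsf dG_r=z^{-1}(\circ d\hat B_r)G_r,\qquad \mathsf d=d-\frac{dr}{2z}\partial_z. \tag{4}$$
The loop $G_r=1+\hat B_r/z+\dots$ is holomorphic off $[-i\sqrt r,i\sqrt r]$. Similar equations appear in the Loewner evolutions of [16].

**Proposition.** *As $N\to\infty$, both ensembles converge in law, locally uniformly with all derivatives, to $\psi(x,t)=\psi(U_{xz+tz^2}G_1)$.*

The proof is in the Appendix. For an inner loop $h$, define $G_r^h$ and $T_r$ by the factorization
$$G^h_r\,h(\phi_r)=T_rG_r,\qquad\text{and put}\quad R_r=[T_r(0)]. \tag{5}$$
Uniqueness gives $(G^h)^k=G^{kh}$. For $p=(x,t)$, take $h=e^{-if\sigma_3}$ with $f=xz+t(z^2-1)$ and write $G^p=G^h$. Then $\psi(p)=\psi(G_1^p)$, because $f(\phi_1)-xz-tz^2$ is holomorphic outside and vanishes at infinity.

**Lemma 1.** *(a) $G^h$ is the Brownian loop of the Brownian motion $B^h=\int R\,dB$.*

*(b) Let $P$ be a real polynomial with $P(0)=0$ and $P(1)=1$. Suppose that the odd functions $v_r(z)=\sqrt{P(z^2+r)-P(r)}$, $0\le r\le1$, are holomorphic with $v_r/z$ close to $1$ on a large disc. Let $\mathcal VG$ be the outer factor of $G\circ v_1$. Then $\mathcal V$ preserves the law of $G_1$, and $\mathcal V(G_1^h)=(\mathcal VG_1)^{h\circ v_0}$.*

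*Proof.* The operator $\mathsf d$ annihilates functions of $\phi_r$, so
$$\mathsf dG^h(G^h)^{-1}=\mathsf dT\,T^{-1}+z^{-1}T(\circ d\hat B)T^{-1}.$$
The left side is holomorphic outside and vanishes at infinity. The right side has only a simple pole at $0$ inside. Both therefore equal $z^{-1}\circ d\hat B^h$, where $dB^h=R\circ dB-\frac12w\,dr$ and $\hat w=T'(0)T(0)^{-1}$.

The constant term at $z=0$ shows that the martingale part of $dR$ is $-(w\times R\,dB)\times R$. Hence $R\circ dB=R\,dB+\frac12w\,dr$, and Lévy's characterization gives (a).

Part (b) follows the locality argument of [17]. Since $\phi_{P(r)}\circ v_r=v_0\circ\phi_r$, the loop $G_{P(r)}\circ v_r$ satisfies (4) with $dB_r/z$ replaced by $dB_{P(r)}/v_r(z)$. Now $1/v_r=1/(z\sqrt{P'(r)})+O(z)$, and the remainder affects neither the pole nor the constant term. The same computation thus applies to the Brownian motion $\int dB_{P(r)}/\sqrt{P'(r)}$. The last identity follows by composing (5) with $v_1$. ∎

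In particular, $\psi$ is stationary and $I(p)$ has density $e^{-I}$.

Itô's formula gives $\mathbb E[G_s(z)]=\phi_s'(z)\cdot1$. It also shows that $\mathbb E\,[G_s(z)]\otimes[G_s(w)]$ multiplies tensors of spin $l=0,1,2$ by
$$\exp\Big\{-\frac14\int_0^s\Big(\frac2{\phi_r(z)^2}+\frac2{\phi_r(w)^2}+\frac{l(l+1)-4}{\phi_r(z)\phi_r(w)}\Big)dr\Big\}. \tag{6}$$
For $l=0$ this equals $K_s(z,w)=(z-w)^2\phi_s'(z)\phi_s'(w)/(\phi_s(z)-\phi_s(w))^2$.

If $h=1+\epsilon\hat X+\dots$, then (5) gives $R_s=1+\epsilon\,\omega_s\times{}+\dots$, where
$$\omega_s(X)=\frac1{2\pi i}\oint[G_s(z)]X(\phi_s(z))\frac{dz}z .$$

**Lemma 2.** *(a) If $X(\sqrt s\cos\theta)=\sum X_ke^{ik\theta}$, then $\mathbb E\omega_s=X_0$ and $\mathbb E|\omega_s|^2=|X_0|^2+4\sum_{k\ge1}k|X_k|^2$. Hence $\omega_s$ extends to $X\in H^1$, and in $L^2(d\theta)$ norms*
$$\mathbb E|\omega_s|^2\le C\|X\|(\|X\|+\|\partial_\theta X\|).$$
*(b) If $|X|\le1$ and $\int_{-1}^1|X'|^2\le\Lambda^2$, then*
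$$\int_0^1\mathbb E|\omega_s-\omega_{\gamma\lfloor s/\gamma\rfloor}|^2ds\le C(1+\Lambda^2)\gamma^{1/18}.$$

*Proof.* Substitute $z=\frac{\sqrt s}2(\lambda-\lambda^{-1})$. Then $K_s\,dz\,dw/(zw)$ becomes $\big(\frac{\lambda\lambda'+1}{\lambda\lambda'-1}\big)^2d\lambda\,d\lambda'/(\lambda\lambda')$. Expanding this kernel gives (a).

For (b), approximate $X$ by a polynomial of degree $m$, with uniform error $C\Lambda m^{-1/2}$ and with derivative of $L^2$ norm at most $C\Lambda$. By (a), this changes $\omega_s$ by at most $C\Lambda^2m^{-1/2}$ in mean square.

For the polynomial, let $c_k$ be the Laurent coefficients of $[G_s]X(\phi_s)$. Then $c_0=\omega_s$, and (4) gives $dc_0=dB\times c_1+\frac12c_2\,ds$. On the contour $|\lambda|=1+1/m$, the same kernel and Bernstein's growth bound for polynomials give $\mathbb E|c_k|^2\le C(1+\Lambda^2)m^{2k+2}s^{-k}$. For $s\ge2/m$, an increment over time $\gamma$ thus has mean square at most $C(1+\Lambda^2)m^8\gamma$. Smaller $s$ contribute at most $C(1+\Lambda^2)/m$. Take $m\approx\gamma^{-1/9}$. ∎

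## 3. Largest rogue waves

Let $\Psi$ be the solution generated by the loop $\exp(\hat e_1/z)$. It is the RW of infinite order of [9], scaled so that $\Psi(0,0)=1$. A *peak* is a local maximum of $I$.

**Theorem.** *Let $L,L'\ge1$ and $V=LL'\to\infty$. Let $u$ be the large root of $c_*Vu^{5/2}e^{-u}=1$. The limit field has the following properties in the box $[0,L]\times[0,L']$.*

*(a) The points $(x_j/L,\ t_j/L',\ I_j-u)$ of the peaks converge in law to a Poisson process on $[0,1]^2\times\mathbb R$ with intensity $e^{-y}$.*

*(b) $\mathbb P(\max I\le u+y)\to\exp(-e^{-y})$, which is (2).*

*(c) If the maximal amplitude $A_*$ is attained at $(x_*,t_*)$, then, locally uniformly and in probability,*
$$\psi(x_*+\tilde x/A_*,\ t_*+\tilde t/A_*^2)\big/\psi(x_*,t_*)\to\Psi(\tilde x,\tilde t).$$

By the Proposition, (b) and (c) hold for both ensembles when $N\to\infty$ first.

Below, $A=\sqrt u$, $z=A\zeta$, and $C_0$ is any fixed constant. *Distance* means $|\Delta x|+|\Delta t|$, and *scaled distance* means the length of $(A\Delta x,A^2\Delta t)$. The symbol $O(A^{-\infty})$ denotes a quantity smaller than every power of $1/A$.

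### A single high peak

For a small real function $f=\sum f_k\zeta^k$, put $a(r)+ib(r)=\sum f_k(ir)^k/k!$. Repeat the proof of Lemma 1 for the loops $\exp(r\hat e_1/\zeta)$, without noise and without the shift of $\zeta$. The coefficient of $1/\zeta$ in $U_fe^{\hat e_1/\zeta}$ is then given by the vector $\int_0^1R_re_1dr$. Moreover, $R_re_1=e_1+2ae_2+2be_3+O(\|f\|^2)$ is a unit vector. Hence
$$|\psi(U_fe^{\hat e_1/\zeta})|^2=1-Q(f)+O(\|f\|^3),\qquad Q=4\int_0^1(a^2+b^2)\,dr-4\Big(\int_0^1a\,dr\Big)^2. \tag{7}$$
The form $Q$ is positive definite on polynomials of bounded degree with no constant term. In particular, $|\Psi|^2=1-\frac43\tilde x^2-\frac4{45}\tilde t^2+\dots$

Call an outer loop *regular* if, for some unit vector $e\perp e_3$, on $|\zeta|=\frac12$ we have
$$G=e^{c\hat e/\zeta}e^{\hat\delta(\zeta)},\qquad |c-1|+|\delta|\le A^{-9/10},\qquad|e\cdot\delta|\le A^{-9/5}.$$
A point $p$ is regular if $G^p_1$ is.

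**Lemma 3.** *We have $\mathbb P(I(p)\ge u-C_0,\ p\text{ not regular})=O(A^{-\infty})e^{-u}$. Also $\mathbb P(\sup_{|\zeta|=1/4}|G_1|>C)\le e^{-2u}$ for a large constant $C$.*

*Proof.* Put $Z_\theta(r)=\exp(2\theta\cdot B_r-r|\theta|^2)$. With $\theta=Ae$ running over $O(A)$ equally spaced directions $e\perp e_3$,
$$\mathbf 1\{I\ge u-C_0\}\le Ce^{-u}\sum_\theta Z_\theta(1). \tag{8}$$
Under the measure $Z_\theta\mathbb P$, the process $B$ has drift $\theta$. Write $\Gamma_s=e^{\alpha_s\hat e}\tilde\Gamma_s$ with $d\alpha_s=e\cdot dB_s/\phi_{1-s}$, and put $c=e\cdot B_1/A$.

Then $c=1+O(A^{-1})$ and $\alpha_1=c/\zeta+O(A^{-2})$. The matrix $\tilde\Gamma$ is driven by a noise of size $O(A^{-1})$ orthogonal to $e$. So $\tilde\Gamma_1-1=O(A^{-1})$, and its components along $1$ and $\hat e$ are $O(A^{-2})$. These bounds hold in every $L^k$ on $|\zeta|=\frac14$. Cauchy's formula and Markov's inequality give the first claim.

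Itô's formula gives $\mathbb E|G_1|^k\le C^ke^{Ck^2/A^2}$ for $|\zeta|\ge\frac18$. Taking $k=A^2$ and using subharmonicity gives the second claim. ∎

Near a regular point, the scaled field and its derivatives are within $O(A^{-9/10})$ of $\Psi$ times a phase. Fix a small $c_0$. In the scaled disc of radius $3c_0$ about this point, $I$ is strictly concave and has exactly one peak, of height $I_*\le u+O(A^{11/10})$.

Let $\Phi(y)$ be smooth, vanish for $y\le-C_0$, and have a compactly supported derivative. The relevant level curves of $I$ lie at scaled distance $o(1)$ from the peak. By (7), the area they enclose changes with the level at the rate $(1+o(1))/(c_*A^5)$, since $c_*=\pi^{-1}(\frac43\cdot\frac4{45})^{1/2}$. Thus
$$c_*A^5\int_{\rm disc}\Phi'(I-u)\,dx\,dt=\Phi(I_*-u)+o(1). \tag{9}$$

### Absence of clusters

**Lemma 4.** *Uniformly over pairs $p,q$ at scaled distance $\Delta\ge c_0$,*
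$$\mathbb P\big(I(p)\ge u-C_0,\ I(q)\ge u-C_0\big)=O(A^{-\infty})e^{-u}.$$

The proof uses symmetries that keep the wave at $p$ but move the wave at $q$ along $m$ different flows.

*Proof.* By stationarity and Lemma 3, we may assume that $p=0$ and that both points are regular. Let $q=(x,t)$, with scaled coordinates $(\tilde x,\tilde t)$, and let $f=xz+t(z^2-1)$. Fix $m$. For $s\in\mathbb R^m$ with $|s|\le A^{-1/4}$, let $\mathcal V_s$ be the map of Lemma 1(b) for
$$P(w)=w+\Delta^{-1}\sum_{k=1}^ms_kA^{-2k}(w^{k+1}-w).$$

Let $G$ be regular. The outer factor of $e^{c\hat e/\zeta}\circ v_1$ is $e^{c'\hat e/\zeta}$, with $c'=c/\sqrt{P'(1)}=c+O(|s|A^{-2})$. So $\mathcal V_sG$ is within $O(A^{-9/10})$ of $e^{\hat e/\zeta}$ in $H^1(|\zeta|=1)$. We call loops with this property, for some $e\perp e_3$, *close*.

Expand the coefficient of $1/\zeta$ in $\mathcal V_sG$ in powers of $\delta$. Its component along $e$ has no term linear in the part of $\delta$ orthogonal to $e$, because $\mathcal V_s$ commutes with the rotation by $\pi$ about $e$. This component therefore differs from its value at $s=0$ by $O(|s|A^{-9/5})$. The other components are $O(A^{-9/10})$ and change by $O(|s|A^{-9/10})$. Hence $\mathcal V_s$ changes $I$ by $O(|s|A^{1/5})=o(1)$.

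Write $H^{[g]}$ for the outer factor of $He^{ig(\phi_1)\sigma_3}$, and put $g_s=f\circ v_0-f$. By Lemma 1(b), for every $s$ the probability in question is at most
$$\mathbb P\big(|\psi(G_1)|^2\ge u-C_0-1,\ \ G_1^{[f+g_s]}\text{ is close}\big). \tag{10}$$
On $|\zeta|\le2$ we have
$$g_s=\Delta^{-1}\sum_ks_k\zeta^{2k}\big(\tfrac12\tilde x\zeta+\tilde t\zeta^2\big),$$
up to a remainder whose Lipschitz constant in $s$ is $O(A^{-1/4})$.

Suppose that $G_1^{[f+g_s]}$ is close for two values $s$ and $s'$. The second loop is obtained from the first by the flow $g_{s'}-g_s$. Then (7) gives $|s-s'|^2\le CA^{-9/10}$. So, for any given $G_1$, such values fill a fraction $O(A^{-m/5})$ of the ball $|s|\le A^{-1/4}$. Averaging (10) over $s$ gives $O(A^{-m/5})e^{-u}$, and $m$ is arbitrary. ∎

### Distant points

Call a nonnegative random variable *tame* if its $L^k$ norms are at most $Ck^C$ for all $k\ge1$, uniformly in all parameters. Products, averages and conditional expectations of tame variables are tame. The letter $Y$ denotes tame variables.

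Let $q-p=(x,t)$, $d=|x|+|t|$, and $dB^q=R\,dB^p$. The next lemma says that $R_r$ averages out over short intervals of $r$, given the past.

**Lemma 5.** *There is an absolute constant $\vartheta<1$ with the following property. Let $1/\gamma$ be a large integer, $m\ge1$, $d\ge\gamma^{-4m-1}$ and $\sqrt\gamma\le r\le1-\gamma$. Then*
$$\Big|\frac1\gamma\,\mathbb E\Big[\int_r^{r+\gamma}R_{r'}dr'\,\Big|\,\mathcal F_r\Big]\Big|\le C\vartheta^m+Y\gamma^{1/36}.$$

*Proof.* Fix a unit vector $e$ and put $y_{r'}=R_{r'}e$. For adapted processes on $[r,r+\gamma]$, let $\|\cdot\|^2$ be the time average of the mean square, conditioned on $\mathcal F_r$. Divide the interval into blocks of length $\gamma^{j+1}$. Let $\Pi_j$ be the orthogonal projection onto processes that are constant on each block and measurable at its left end.

The numbers $E_j=\|\Pi_jy\|^2$ increase with $j$ and do not exceed $1$. We shall prove that
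$$E_j\le C(E_{j+2}-E_j)+Y\gamma^{1/18},\qquad 0\le j\le2m-2. \tag{11}$$
Moving $CE_j$ to the left and iterating, as in the hole-filling method [18], gives $E_0\le\vartheta^{2m}+Y\gamma^{1/18}$. This is the claim.

*Step 1: a scaling identity.* Consider a block $[a,a+\tau]$ with $\tau=\gamma^{j+2}$. Given $\mathcal F_a$, the process (5) restarts from the entire loop $h=T_a$. By Brownian scaling, replacing $h(z)$ with $h(\lambda z)$ changes $\mathbb ER_s$ into $\mathbb ER_{\lambda^2s}$.

Differentiate at $\lambda=1$, using $(G^h)^k=G^{kh}$. The $L^2$ bound of Lemma 2 justifies differentiation under the expectation. The result is
$$\mathbb E[\omega_s(X)\times R_s]=2s\,\partial_s\mathbb ER_s,\qquad\hat X=zh'h^{-1},$$
where $\omega$ is built from the increments of $B^q$ after time $a$. Let $\langle\cdot\rangle$ denote the average over the block, conditioned on $\mathcal F_a$. Integration by parts in $s$ gives
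$$|\langle\omega(X)\times y\rangle|\le4. \tag{12}$$

*Step 2: the large part of $X$.* For real $z$ we have $h=G_a^qe^{-if(\phi_a)\sigma_3}(G_a^p)^{-1}$. Put $\hat g=G_a'G_a^{-1}$, $n=[G^q_a]e_3$ and $D=|x|/\sqrt a+2|t|\ge d$. Then $X=2D\tau X^0+X^1$, where
$$X^0=\frac{z^2}\tau\beta(z)n(z),\qquad \beta=\frac{x/\phi_a+2t}D,\qquad X^1=zg^q-[h]zg^p.$$

The matrix $G_a^{-1}G_a'$ is the Itô integral $\int\Gamma_s^{-1}d\hat B_s\Gamma_s\,\partial_z(1/\phi_{a-s})$. Applying the Burkholder inequality to it and to its derivative shows that $|zg|$ and $|z^2g'|$ are tame.

As a function of $q$, the loop $h$ solves linear equations in $x$ and $t$ whose coefficients are the polynomial parts of $2\phi_a\hat n$ and $2(\phi_a^2-1)\hat n$. For real $|z|\le1$, their first two $z$-derivatives are bounded by $C(1+|B_a^q|)$, and $h$ is unitary. Hence $|h'|\le Yd$ and $|h''|\le Yd^2$.

It follows that $|X^1|\le Y$ and $|\partial_zX^1|\le Yd$. For $|z|\ge1/d$ use the formula for $X^1$; for $|z|<1/d$ use $X^1=X-2D\tau X^0$. By Lemma 2(a), $\langle|\omega(X^1)|^2\rangle\le Yd$. Since $d\tau^2\ge1/\gamma$, (12) gives
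$$|\langle\omega(X^0)\times y\rangle|\le Y\sqrt\gamma. \tag{13}$$

Put $\Lambda^2=\int_{-1}^1|\partial_\xi X^0(\sqrt\tau\xi)|^2d\xi$. By Lemma 2(a),
$$\bar X:=\langle\omega(X^0)\rangle=\frac2\pi\int_{-1}^1X^0(\sqrt\tau\xi)\sqrt{1-\xi^2}\,d\xi,\qquad|\bar X|\le1.$$
In (13), split $y$ into $\Pi_jy$, $(\Pi_{j+2}-\Pi_j)y$ and $(1-\Pi_{j+2})y$. In the last term, move the projection onto $\omega$ and use Lemma 2(b). On the event $\Lambda\le\Lambda_0$, with $\Lambda_0$ a constant, we obtain
$$|\bar X\times\Pi_jy|^2\le C\langle|(\Pi_{j+2}-\Pi_j)y|^2\rangle+Y\gamma^{1/18}. \tag{14}$$

*Step 3: nondegeneracy.* Let $a'$ be the left end of the level-$j$ block containing $a$. Apart from a fraction $O(\sqrt\gamma)$ of the blocks, $s=a-a'\ge\tau/\sqrt\gamma$. The vector $n(z)$ is obtained from $n_{a'}(\phi_s(z))$ by an independent Brownian loop of duration $s$.

For $|z|,|w|\le\sqrt\tau$, the factor (6) is at most $\gamma^{1/4}$ unless $l=0$ and $zw>0$. In that case the vectors $n_{a'}(\phi_s(z))$ and $n_{a'}(\phi_s(w))$ differ by at most $Y\sqrt\gamma$. Therefore
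$$\mathbb E[n(z)\otimes n(w)\,|\,\mathcal F_{a'}]=\tfrac13K_s(z,w)\mathbf 1_{zw>0}\cdot1+O(Y\gamma^{1/4}).$$
For $zw>0$ we have $K_s\ge4zw/(z+w)^2$.

On each side of $0$, $\beta$ is constant up to $O(\gamma)$, and one of the two constants has modulus $1$. Thus $\mathbb E[\bar X\otimes\bar X|\mathcal F_{a'}]$ is within $Y\gamma^{1/4}$ of a multiple of the identity that is bounded below by an absolute positive constant.

The same decomposition of $n$ gives $\mathbb E[|zn'|^2|\mathcal F_{a'}]\le C+Y\gamma$. Hence $\mathbb E[\Lambda^2|\mathcal F_{a'}]\le C+Y\gamma$. Since $\Pi_jy$ is $\mathcal F_{a'}$-measurable, a large absolute $\Lambda_0$ gives
$$\mathbb E\big[\mathbf 1_{\Lambda\le\Lambda_0}|\bar X\times\Pi_jy|^2\,\big|\,\mathcal F_{a'}\big]\ge c|\Pi_jy|^2-Y\gamma^{1/4}.$$
Combining this with (14) and averaging over the blocks proves (11). ∎

**Lemma 6.** *Fix $k$, and consider points $p_1,\dots,p_k$.*

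*(a) There is $C_k$ such that, if all mutual distances are at least $A^{C_k}$, then*
$$\mathbb P(I(p_i)\ge u-C_0\text{ for all }i)\le Ce^{-(k-1/4)u}.$$
*(b) If they are at least $e^A/2$, this probability is $O(A^ke^{-ku})$. Moreover, for $F_i$ in a bounded subset of $C_c^\infty(\mathbb R)$,*
$$\mathbb E\prod F_i(I(p_i)-u)=\prod\mathbb EF_i(I(p_i)-u)+O(A^{-\infty})e^{-ku}.$$

*Proof.* Take $\theta_i,\lambda_i\perp e_3$ with $|\theta_i|\le2A$ and $|\lambda_i|\le A^2$. Let $Z^i$ be the martingale $Z_{\theta_i}$ of $B^{p_i}$, and put
$$M^i_r=\mathbb E\big[Z^i(1)e^{i\lambda_i\cdot B_1^{p_i}}\,\big|\,\mathcal F_r\big],\qquad M=\prod M^i,\qquad Z=\prod Z^i.$$
Then $|M|\le Z$ and $dM^i=M^ia_i\cdot dB^{p_i}$, where $a_i=2\theta_i+i\lambda_i$. The drift of $M$ is $\frac12M\sum_{i<j}a_j\cdot R^{ij}a_i$, where $dB^{p_j}=R^{ij}dB^{p_i}$.

Take $\gamma\approx A^{-\kappa}$ with $\kappa$ large. Freezing $M$ on an interval of length $\gamma$ and applying Lemma 5 gives
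$$|\mathbb E[M_{r+\gamma}-M_r|\mathcal F_r]|\le C\gamma Z_r\max_i|a_i|^2\big(\vartheta^m+Y\gamma^{1/36}+A^2\sqrt\gamma\big). \tag{15}$$
For $r<\sqrt\gamma$ we use the trivial bound on the drift.

Tameness gives $\|Y\mathbf 1_{Y>A^C}\|_2\le e^{-A^3}$ for an absolute $C$, while Hölder's inequality gives $\|Z_r\|_2=e^{O(A^2)}$. So in expectations we may replace $Y$ by $A^C$. With $\lambda_i=0$, summing (15) yields
$$\mathbb EZ_r\le C\exp(C'_kA^2\vartheta^m).$$
Choosing a fixed $m$ with $C'_k\vartheta^m\le\frac15$ and using (8) proves (a).

In case (b) we may take $m$ of order $A/\ln A$, for any fixed $\kappa$. Then $\mathbb EZ_r=O(1)$, which gives the probability bound, and (15) gives $\mathbb EM_1-M_0=O(A^{-\infty})$.

Finally, regard $\psi$ as a plane vector. A partition of unity writes $F(|\psi|^2-u)$ as a sum of $O(A^2)$ terms $e^{-u}Z_\theta(1)\chi(A(\psi-\theta))$, with $\chi$ bounded in $C_c^\infty$. Insert their Fourier integrals. Frequencies above $A^2$ contribute $O(A^{-\infty})e^{-ku}$, and the rest factorize. ∎

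### Proof of the Theorem

Cover the enlarged box $[-L,2L]\times[-L',2L']$ by a grid of mesh $A^{-10}$. It has $O(A^{15}e^u)$ points. Call a grid point *high* if $I\ge u-C_0-1$ there. Let $\mathcal G$ be the event that:

1. all loops at grid points are bounded by $C$ on $|\zeta|=\frac14$;
2. all high points are regular;
3. any two high points are at scaled distance below $c_0$ or at distance above $e^A$.

Then $\mathbb P(\mathcal G^c)=O(A^{-\infty})$. For the first two conditions, use Lemma 3. For the third, use Lemma 4 up to distance $A^{C_2}$ and Lemma 6(a) from there to $e^A$.

On $\mathcal G$, the first condition and the continuity of the factorization show that every point with $I\ge u-C_0$ has a high neighbor. All such points therefore lie in discs of the kind used in (9). These discs are far apart, and each contains one peak.

Take smooth functions $\Phi_i(x/L,t/L',y)$ that vanish for $y\le-C_0$, with $F_i=\partial_y\Phi_i$ compactly supported in $(-1,2)^2\times\mathbb R$. Put
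$$\mathcal N_k=(c_*A^5)^k\int\prod_{i=1}^kF_i\big(x_i/L,\ t_i/L',\ I(p_i)-u\big)\,dp_1\cdots dp_k,$$
where the integral is over tuples with mutual distances at least $e^A/2$. The excluded tuples occupy a fraction $O(e^{2A}/V)\to0$ of all tuples. Lemma 6(b) and the definition of $u$ give
$$\mathbb E\mathcal N_k\to\prod_i\int F_ie^{-y}=\prod_i\int\Phi_ie^{-y}. \tag{16}$$

Next, $\mathbb E\mathcal N_k^2$ grows at most like a power of $A$. To see this, fix $C$ as in Lemma 6(a) for up to $2k$ points. From the $2k$ integration points choose a maximal subset with mutual distances at least $A^C$, say of size $j$. The other points range over polynomial volumes. If the chosen points are $e^A$ apart, Lemma 6(b) balances the volume $O(V^j)$. Otherwise their volume is $O(V^{j-1}e^{2A})$, and Lemma 6(a) suffices. By the Cauchy–Schwarz inequality, (16) also holds for $\mathcal N_k\mathbf 1_{\mathcal G}$.

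On $\mathcal G$, formula (9) shows that $\mathcal N_k$ is the sum of $\prod_i(\Phi_i+o(1))$ over ordered tuples of distinct peaks. Applying this first to nonnegative $\Phi_i$, with a larger $C_0$, bounds all moments of the number of high peaks in the support. The terms $o(1)$ are therefore negligible. So all factorial moments converge to those of the Poisson process, which they determine. This proves (a).

The test functions need not vanish as $y\to+\infty$, so no peak escapes to infinity. They also cover the boundary of the box, so with probability tending to one no high peak lies within $1/A$ of it. Letting $C_0\to\infty$, we see that the maximum is attained at an interior peak with probability tending to one. This peak is at scaled distance $o(1)$ from a regular point. Statements (b) and (c) follow. ∎

## 4. Discussion

The boxes of [1] have area $V\approx420\cdot50/\sqrt2$ in our units, which gives $u\approx14.0$. Statement (b) then assigns a probability of about $0.13$ to a maximal amplitude above $4$. Evaluating the factor $u^{5/2}$ at the threshold instead, which is asymptotically equivalent, gives $0.17$. The fractions reported in [1] are $0.143$ and $0.150$. This is only a consistency check, since we have no error bound at such amplitudes.

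Statement (c) changes the meaning of the fit with the RBS2. After scaling to unit height, the fundamental rational breathers converge to $\Psi$ as their order grows [9]. None of them equals $\Psi$, because they have a nonzero background while $\Psi(\tilde x,0)$ decays [9]. By analyticity, each differs from $\Psi$ in every window.

Consequently, in any fixed scaled window, the deviation of the largest RW from the RBS2 tends to a positive constant, and the order of the best-fitting breather tends to infinity. The effect is hard to see numerically, since the amplitude grows only like $\sqrt{\ln V}$ and the profiles are similar. The RBS2 equals $5-80x^2+\dots$ at its peak, so its scaled curvature is $-32/25$, against $-4/3$ for $\Psi$.

The result has three limitations. The limit $N\to\infty$ is taken first, and we give no rate in $N$. The MI is represented by its finite-gap torus, so we neither treat the gaps of the stable modes nor prove relaxation from given initial noise. Finally, the soliton positions are randomized smoothly in $\eta_j$, whereas in [1] they are drawn uniformly from a narrow interval.

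## 5. Conclusions

In developed MI and in its solitonic model, very large RWs do not cluster, and distant ones are asymptotically independent. The largest RW in a box therefore obeys the same Gumbel law (2) in both systems, which gives an analytical form to the agreement found in [1]. Its limiting profile is the RW of infinite order, and no rational breather of fixed order describes it asymptotically.

## Appendix. Proof of the Proposition

For $|w|>2$, let $D_w$ generate the flow $U_{sf_w}$ with $f_w=1/(2(z-w))$. Differentiating the factorization gives
$$D_wG=\frac{\hat n(w)-\hat n(z)}{z-w}G,\qquad D_wn(z)=\frac{n(w)\times n(z)}{z-w}.$$
Put $\phi=\phi_1$ and
$$\kappa(z,w)=\frac{n(z)\cdot n(w)}{(z-w)^2},\qquad\kappa_*(z,w)=\frac{\phi'(z)\phi'(w)}{(\phi(z)-\phi(w))^2}.$$
The expression $D_{w'}\kappa(z,w)$ is symmetric in $w$ and $w'$.

For distinct real $z_1,\dots,z_k$ with $|z_j|>2$, let $\mathcal W$ be the space of rotation-invariant multilinear forms in the vectors $n_j=n(z_j)$. Let $\mathcal T\subset\mathcal W$ be spanned by the forms $D_{z_i}O$, where $O$ is an invariant multilinear form in the other vectors. For $|J|=k/2$ put $\Delta_J=\det[\kappa(z_i,z_j)]_{i\in J,\,j\notin J}$. Consider the conditions
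$$\mathbb EO=0\quad(O\in\mathcal T),\qquad \mathbb E\Delta_J=\det[\kappa_*(z_i,z_j)]_{i\in J,\,j\notin J}. \tag{17}$$

We show that they characterize the limit, and then verify them asymptotically for each ensemble. We also bound $\mathbb E|n(z)|^2$ on circles $|z|=\rho>2$, which gives tightness of $n$ as a holomorphic function. The Proposition follows, since the field depends continuously on $n$.

### Uniqueness

We prove that $[G_1]e_3$ satisfies (17), and that $\mathcal W=\mathcal T+\operatorname{span}\{\Delta_J\}$ for generic $z_j$. The idea of reducing observables to determinants modulo derivatives is due to Nakayashiki and Smirnov [19]. These two facts determine all invariant moments of the bounded vectors $n_j$. They then determine the law of $n$, since $n(\infty)=e_3$ and our laws are invariant under rotations about $e_3$.

Label a basis of $\mathcal W$ by the successive total spins of $n_1,\dots,n_i$. For $z_1\ll\dots\ll z_k$, the operator $z_iD_{z_i}$ tends to $-\sum_{j<i}(n_i\times n_j)\cdot\nabla_j$. Its range contains every basis element whose $i$-th step leaves the spin unchanged. By semicontinuity of rank, $\dim\mathcal W/\mathcal T$ is generically at most the number of Dyck paths of length $k$.

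Now move the points by $\dot z_j=1/(2(z_j-U))$, with $U(s)$ real and piecewise constant. Put
$$\mathcal A_a=\sum_j\frac{(e_a\times n_j)\cdot\nabla_j}{z_j-U},\qquad\mathcal C=\frac14\sum_a\mathcal A_a^2.$$
Define functionals on $\mathcal W$ by $\frac d{ds}\langle O\rangle_s=-\langle\mathcal CO\rangle_s$, with evaluation at $n_j\equiv e_3$ as the final value. For $U=0$ and duration $1$, $\langle\cdot\rangle_0$ is the expectation for the Brownian loop.

Translate $U$ to $0$ and put $\mathcal M=\sum(2z_j)^{-1}\partial_{z_j}-\mathcal C$, where $\partial_{z_j}$ acts on coefficients only. From $[\sum\mathcal A_a^2,D_w]=-2w^{-2}n(w)\cdot\mathcal A$ and direct differentiation,
$$[\mathcal M,D_w]=\frac{D_w}{2w^2},\qquad\mathcal M\kappa=\frac12\Big(\frac1{z^2}+\frac1{w^2}\Big)\kappa.$$
The first identity shows that $\langle\cdot\rangle_s$ vanishes on $\mathcal T$ for all $s$, since it does so at the final time. The second gives $\mathcal M\Delta_J=\frac12\sum z_j^{-2}\Delta_J$, up to terms in which $\mathcal A_a$ acts on two different rows.

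These terms belong to $\mathcal T$. Indeed, let $w_j$ be the column variables and $d=\sum ds_jD_{w_j}$. The rows $\alpha_z=\sum\kappa(z,w_j)ds_j$ are closed forms. The metric connection $\nabla=d+\sum ds_j\,w_j^{-1}n(w_j)\times$ is flat, and $\mathcal A\alpha_z=\nabla(n(z)/z^2)$. Thus
$$\sum_a\mathcal A_a\alpha_z\wedge\mathcal A_a\alpha_{z'}=d\big(z^{-2}n(z)\cdot\mathcal A\alpha_{z'}\big),$$
and its product with the other rows is exact.

Integrating in $s$, we find
$$\langle\Delta_J\rangle_0=\prod_jZ_j'\cdot\det[(Z_i-Z_j)^{-2}],$$
where $Z_j$ are the final positions and $Z_j'=\partial Z_j/\partial z_j$. For $U=0$ this is (17).

As $U$ varies, the final positions fill an open set, because the vectors $(1/(z_j-U))_j$ span $\mathbb R^k$. A linear relation among the $\Delta_J$ modulo $\mathcal T$ therefore gives an identity among the functions $\det[(Z_i-Z_j)^{-2}]$. Let $J$ run over the sets of up-steps of Dyck paths. The coefficients of the pole terms given by noncrossing pairings form a triangular matrix with diagonal entries $\pm1$. So these $\Delta_J$ are independent modulo $\mathcal T$, and they span the quotient.

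### Ensemble (i)

The first condition in (17) holds by invariance. By the symmetry of $D_{w'}\kappa(z,w)$ and Fourier expansion on the torus, $\kappa(z,w)=\mathbb E\kappa(z,w)+D_w\chi_z$ for some smooth function $\chi_z$. Hence $\mathbb E\Delta_J=\det[\mathbb E\kappa]$, and it remains to study $\mathbb E\kappa$.

The commutator of $\partial_z-\widehat{n\times n'}$ and $D_w-\hat n(w)/(z-w)$ is $\pm\kappa\,\hat n(z)$. Consider the holonomy of the first operator on an eigenline of $\hat n$, along a cycle of the surface $y^2=S(z)$. It is a continuous nonzero function on the torus, and its logarithmic derivative along $D_w$ is $\pm\frac i2\oint\kappa\,dz$. Along a real flow, the derivative of its log-modulus has mean zero. Therefore
$$H=\operatorname{Im}\int_{E_1}^z\big(c\,\mathbb E\kappa(z,w)+\bar c\,\mathbb E\kappa(z,\bar w)\big)dz$$
is single-valued on the surface. It is odd under the exchange of sheets, and it vanishes at the branch points and above the real axis.

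Subtract from $H$ its polar parts, cut off in the annulus $\frac32<|z|<\frac74$ on each sheet. The remainder has a bounded Laplacian of mean zero, supported in these annuli. By the Poincaré inequality, its Dirichlet energy is bounded uniformly in $N$. So $\mathbb E\kappa-(z-w)^{-2}$ is bounded for $|z|,|w|\ge2$. Taking $w=\bar z$ gives tightness.

Now let $w$ be real and $c=\frac12$. The function $|H|$ is subharmonic in $|z|<2$, hence uniformly bounded in $|z|\le\frac{15}8$.

On a circle of radius less than $r_N/2$ about $E_j$, $H$ changes sign after one turn, so $\oint H^2\le4\oint H_\theta^2$. Integrate radially out to $4\ell_N$ and use subharmonicity. This bounds $H^2$ within distance $2\ell_N$ of $E_j$ by $C\ln(1/r_N)$ times the energy in the disc of radius $4\ell_N$. Summing over a cover with bounded overlap gives
$$\int_{\eta_0}^1H(i\eta)^2d\eta\le C\ell_N\ln(1/r_N)\to0.$$

By the two-constants theorem, every limit of $H$ vanishes on the open slit $(0,i)$. The maximum principle identifies the limit as $-\operatorname{Im}\frac{\phi'(w)}{\phi(z)-\phi(w)}$. Thus $\mathbb E\kappa\to\kappa_*$.

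### Ensemble (ii)

Put $\mathbf q_j=(e^{\zeta_j},e^{-\zeta_j})^T$ with $\zeta_j=-\eta_jx_j+i\Theta_j/2$. Let $\mathsf G_{jk}=\mathbf q_j^\dagger\mathbf q_k/(\eta_j+\eta_k)$ and $\tau=\det\mathsf G$. Up to a scalar factor, the loop is the dressing matrix
$$W=1-i\sum_{j,k}\frac{\mathbf q_j(\mathsf G^{-1})_{jk}\mathbf q_k^\dagger}{z+i\eta_k},\qquad\text{with}\quad W^{-1}W'=i\sum_{j,k}\frac{\mathbf q_j(\mathsf G^{-1})_{jk}\mathbf q_k^\dagger}{(z-i\eta_j)(z+i\eta_k)}.$$
The flow $U_f$ subtracts $if(i\eta_j)$ from $\zeta_j$. Hence $\operatorname{tr}(\sigma_3W^{-1}W')=-2iD_z\ln\tau$. Applying $D_w$ gives
$$\kappa(z,w)-(z-w)^{-2}=-2D_zD_w\ln\tau. \tag{18}$$
In particular, $D_z^2\ln\tau=\frac14|n'(z)|^2\ge0$ for real $z$.

The ensemble is obtained from the one with $x_j=0$ by the flow $U_{Nf}$, where $f=2\varepsilon\sum_{k\ge0}s'_k(z/2)^k$ and the $s_k'$ are distributed as the $s_k$. The even terms only shift the phases. The flow $D_w$ translates the $s'_k$ with summable velocities of size $O(1/N)$. The first two derivatives of their law along such flows thus have total variations $O(N^{-1})$ and $O(N^{-2})$. This gives the first condition in (17) in the limit.

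We estimate $\tau$ in the manner of Lax and Levermore [20]. As a Gram determinant, it equals $\|\sum_\epsilon e^{\sum\epsilon_j\zeta_j}\mathbf v_\epsilon\|^2$, where $\epsilon\in\{\pm1\}^N$. Each $\|\mathbf v_\epsilon\|^2$ is a product of two complementary Cauchy determinants. The largest squared norm $\tau_0$ of a single term therefore satisfies
$$\ln\tau_0=C_N+\max_\epsilon\Big[2N\sum_j\epsilon_j\operatorname{Im}f(i\eta_j)-\frac12\sum_{j\ne k}\epsilon_j\epsilon_kg(\eta_j,\eta_k)\Big],\qquad g=\ln\Big|\frac{\eta+\eta'}{\eta-\eta'}\Big|.$$
Clearly $\tau\le4^N\tau_0$. Subharmonicity in each $e^{i\Theta_j}$ gives $\mathbb E_\Theta\ln\tau\ge\ln\tau_0$. So $\mathbb E_\Theta|\ln(\tau/\tau_0)|=O(N)$.

The bound $g(\eta_j,\eta_k)\le C+2\ln(N/|j-k|)$ allows us to truncate the kernel and pass to the continuum. Thus $N^{-2}(\ln\tau-C_N)$ is bounded in $L^1$, and converges there to
$$\mathcal E(f)=\max_{|\mu|\le\nu}\Big[2\int\operatorname{Im}f(i\eta)\,d\mu-\frac12\iint g\,d\mu\,d\mu\Big],\qquad d\nu=\frac{\eta\,d\eta}{\sqrt{1-\eta^2}}.$$
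Two integrations by parts in (18), with $w=\bar z$, now give tightness.

Let $F$ be the nonnegative part of the Laurent series of $f\circ\phi^{-1}$. The function $2\operatorname{Im}(f-F\circ\phi)$ equals $2\operatorname{Im}f$ on the slit. It is the half-plane Green potential of
$$d\mu_f=\pi^{-1}\big[F'(\sqrt{1-\eta^2})+F'(-\sqrt{1-\eta^2})\big]d\nu.$$
For small $f$ we have $|\mu_f|\le\nu$. Since $g$ is positive definite, $\mu_f$ is the maximizer, and $\mathcal E(f)=\int\operatorname{Im}f\,d\mu_f$ is a quadratic form.

For $f=f_w$, the potential is $\operatorname{Im}\big[\frac1{z-w}-\frac{\phi'(w)}{\phi(z)-\phi(w)}\big]$. Its normal derivative on the real axis gives
$$-2D_zD_w\mathcal E=\kappa_*(z,w)-(z-w)^{-2}.$$

By the convexity noted after (18), $N^{-1}D_z\ln\tau\to D_z\mathcal E$ in probability. Consider a cube of side $aN$, with $a$ small, in the flows $D_{z_j}$, $j\notin J$. After rescaling the cube, the maps $(N^{-1}D_{z_i}\ln\tau)_{i\in J}$ are uniformly Lipschitz by (18), and they converge to an affine map. Minors of the Jacobian matrix are weakly continuous, so the average of $\Delta_J$ over the cube tends to $\det[\kappa_*]$. The expectation of this average differs from $\mathbb E\Delta_J$ by $O(a)$. Letting $a\to0$ gives the second condition in (17). ∎
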